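\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\unif}{\stackrel{?}{=}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dur}{\mathtt{dur}}
\newcommand{\val}{\mathtt{val}}
\newcommand{\hgt}{\mathtt{ht}}
\newcommand{\gate}{\mathtt{gate}}
\newcommand{\call}{\mathtt{call}}
\newcommand{\nul}{\mathtt{null}}
\newcommand{\unit}{\mathtt{unit}}
\newcommand{\enc}{\mathtt{enc}}
\newcommand{\dec}{\mathtt{dec}}
\newcommand{\err}{\mathtt{err}}
\newcommand{\tin}{\mathit{in}}
\newcommand{\tout}{\mathit{out}}
\newcommand{\code}[1]{[\![#1]\!]}
\newcommand{\num}[1]{\langle #1\rangle}

\title{Associativity is not needed:\\ Undecidability of Second-order Ground Unification}
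\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Second-order ground unification} (SOGU) is second-order unification with one function variable and no first-order variables. Cerna and Parsert proved it undecidable in the presence of an associative symbol. They left open both the syntactic case and the case of small arity. We show that SOGU is undecidable over the empty theory, already for a ternary function variable that occurs four times, always with ground arguments, over one binary symbol and one constant. For a larger fixed arity three occurrences suffice, and this number is optimal. Modulo associativity, with two constants, the problem is undecidable for a binary function variable.
\end{abstract}

\section{Introduction}

A unification problem asks for a substitution that makes given expressions equal. In the second-order case the unknowns may stand for functions. When the only unknown is a single function, the problem is a basic form of synthesis: we seek a term defining a function that satisfies finitely many closed equations. Cerna and Parsert~\cite{CP26} call this fragment \emph{second-order ground unification} (SOGU). In this paper we prove it undecidable.

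Undecidability was established for higher-order unification by Huet~\cite{Huet73} and for second-order unification by Goldfarb~\cite{Gol81}. The later results closest to ours concern the following fragments:
\begin{itemize}
\item two function variables, each occurring at most twice~\cite{Levy98,LV00};
\item one function variable, which may be required to be unary~\cite{LV00} or to occur only twice~\cite{GJV00}, \emph{together with first-order variables};
\item one function variable and no first-order variables, \emph{modulo associativity} (ASOGU)~\cite{CP26}.
\end{itemize}
The last result is a reduction from Hilbert's 10th problem that uses one argument of the function variable for each unknown. The nine-unknowns theorem thus gives arity nine. Recent work lowers the number of unknowns, and hence this arity, to eight~\cite{Sun26a} and to five (a theorem of Sun and Xie, as reported in~\cite{Sun26b}). The reduction compares numbers of occurrences of a constant, and it needs (power) associativity to conclude that terms with equal counts are equal. Two questions are left open in~\cite{CP26}:\footnote{A 2024 workshop version of~\cite{CP26} announced the syntactic case. The journal version proves the associative case and lists the syntactic one as open.}
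\begin{quote}
Is SOGU decidable over the empty theory? Is ASOGU decidable when the function variable has small arity?
\end{quote}
Our contributions are as follows.
\begin{itemize}
\item SOGU is undecidable over the empty theory for a function variable of arity \emph{three}. Four occurrences with ground arguments suffice, over one binary symbol and one constant (Theorem~\ref{thm:main}).
\item For some fixed arity, \emph{three occurrences} suffice (Theorem~\ref{thm:three}). With two occurrences the problem is decidable (Proposition~\ref{prop:two}).
\item ASOGU is undecidable for arity \emph{two}, over one associative symbol and two constants (Theorem~\ref{thm:assoc}).
\end{itemize}

A small example shows the idea behind the first result. Let $c,e$ be constants, let $s=g(g(e,c),c)$, and consider
\[
F(g(e,c),\,e)\unif g(F(e,c),\,s).
\]
We read corresponding arguments of $F$ as rewrite rules $g(e,c)\to e$ and $e\to c$. The unifier
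\[
\{F\mapsto\lambda x,y.\;g(g(g(x,y),x),g(x,c))\}
\]
lists the steps $g(x,c)$, $x$, $y$ of the derivation $s\to g(e,c)\to e\to c$. This way of recording a derivation is used by Levy and Veanes~\cite{Levy98,LV00}. By itself it expresses only ground reachability, which is decidable.

Now add a copy of the equation in which $e$ is renamed to a fresh constant. Such a second copy also appears in Goldfarb's encoding of multiplication~\cite{Gol81}. Here it prevents $e$ from occurring in the unifier, so \emph{every occurrence of $e$ must be rewritten at every step}. The term $g(\cdots g(e,c)\cdots,c)$ becomes a timer. A further rule whose left side contains $e$ twice can test whether two computations take the same time. Sequential composition adds running times, nondeterminism forms unions of sets of running times, and this test forms intersections. These are the operations of conjunctive grammars over a one-letter alphabet, whose emptiness problem is undecidable~\cite{JO10}. Most of our work goes into packing a whole grammar into one further rule.

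The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and states the results we use.
\item Section~\ref{sec:sync} introduces synchronous rewriting and expresses it in SOGU.
\item Section~\ref{sec:main} translates grammars into three rewrite rules and proves the main theorem.
\item Sections~\ref{sec:three} and~\ref{sec:assoc} treat three occurrences and the associative case, by two further reductions.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Signatures are finite and contain a constant. Let $F$ be a function variable of arity $n$. As in~\cite{CP26}, an \emph{$n$-SOGU problem} is a finite set of equations $u\unif v$, where $u$ and $v$ are built from the signature and $F$, and both contain $F$. A term is \emph{ground} if it contains no variables of either kind. A problem has \emph{ground arguments} if every argument of every occurrence of $F$ is ground.

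A \emph{body} is a first-order term $T$ over the signature and variables $x_1,\dots,x_n$. We write $T[\bar u]$ for the result of replacing each $x_i$ by $u_i$, and $\sigma_T$ for the substitution $\{F\mapsto\lambda x_1,\dots,x_n.T\}$. The body $T$ \emph{solves} a problem if $u\sigma_T=v\sigma_T$ for each of its equations, after $\beta$-reduction. A problem is \emph{unifiable} if some body solves it. In an \emph{$n$-ASOGU problem}, equality is taken modulo associativity of designated binary symbols.

Repeating the last argument in every occurrence of $F$ does not affect unifiability. Hence undecidability at one arity implies undecidability at all larger arities.

We write $\N=\{0,1,\dots\}$ and add subsets of $\N$ elementwise. A \emph{unary conjunctive grammar} in binary normal form has nonterminals $1,\dots,\nu$, a subset $I$ of these, and finitely many rules
\[
A\to B_1C_1\;\&\;\cdots\;\&\;B_mC_m,
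\]
where $A,B_l,C_l$ are nonterminals. By repeating conjuncts we take $m\ge1$ to be the same in all rules. The grammar defines the least sets $X_1,\dots,X_\nu\subseteq\N$ such that $1\in X_A$ for $A\in I$, and $\bigcap_l(X_{B_l}+X_{C_l})\subseteq X_A$ for each rule.

\begin{theorem}[Je\.z and Okhotin~\cite{JO10}; normal form from~\cite{Okh01}]\label{thm:JO}
It is undecidable whether $X_1\neq\emptyset$ for a given unary conjunctive grammar.
\end{theorem}

The main theorem depends only on Theorem~\ref{thm:JO}. Sections~\ref{sec:three} and~\ref{sec:assoc} use three classical facts:
\begin{itemize}
\item There is a deterministic two-counter machine for which halting from given initial counter values is undecidable~\cite{Min67}.
\item Reachability between ground terms in a finite ground rewrite system is decidable~\cite{Bra69}.
\item Solvability in $\N$ of polynomial equations with integer coefficients is undecidable~\cite{Mat93}.
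\end{itemize}

\section{Synchronous Rewriting and Timers}\label{sec:sync}

We first show that we may work over any convenient signature. Throughout the paper $g$ is binary and $a$ is a constant.

\begin{lemma}\label{lem:sig}
From an $n$-SOGU problem $\mathcal U$ with ground arguments one can compute an $n$-SOGU problem over $\{g,a\}$ that is unifiable if and only if $\mathcal U$ is. It has ground arguments, and as many equations and occurrences of $F$ as $\mathcal U$.
\end{lemma}
\begin{proof}
Let $f_1,f_2,\dots$ be the symbols of the signature. Abbreviate $g(\cdots g(g(a,t_1),t_2)\cdots,t_j)$ by $\mathtt{list}(t_1,\dots,t_j)$. If $f_i$ has arity $k$, put
\[
P_i(z_1,\dots,z_k)=g\bigl(a,\mathtt{list}(\underbrace{a,\dots,a}_{i},g(z_1,a),\dots,g(z_k,a))\bigr).
\]
No term is an instance of two different $P_i$. Call a term \emph{marked} if it has the form $g(a,g(\cdot,\cdot))$. Every instance of $P_i$ is marked. No instance of a proper non-variable subterm of $P_i$ is marked, because such a subterm is $a$, or has second argument $a$, or has a first argument headed by $g$.

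Let $\enc$ replace each $f_i$ by $P_i$. If $T$ solves $\mathcal U$, then $\enc(T)$ solves $\enc(\mathcal U)$.

For the converse, fix a constant $c_0$ of the original signature. Define $\dec(x_j)=x_j$, $\dec(P_i(\bar t))=f_i(\dec(\bar t))$, and $\dec(t)=c_0$ for all other first-order terms. We claim that
\[
\dec(T[\bar u])=\dec(T)[\dec(\bar u)]\qquad\text{whenever all $u_j$ are marked.}
\]
This is clear if $T$ is a variable, and follows by induction if $T$ is an instance of some $P_i$. In the remaining case $T[\bar u]$ is not an instance of any $P_i$ either. Otherwise, as $P_i$ is linear, $T$ would have a variable at a non-root, non-variable position of $P_i$, and the corresponding $u_j$ would be unmarked. So both sides equal $c_0$.

The arguments of $F$ in $\enc(\mathcal U)$ are marked. The claim therefore gives $\dec(\enc(u)\sigma_T)=u\sigma_{\dec(T)}$ for each side $u$ of an equation, by induction on $u$. Hence $\dec(T)$ solves $\mathcal U$ whenever $T$ solves $\enc(\mathcal U)$.
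\end{proof}

Fix $m,k\geq1$, constants $c,e$, and a symbol $f$ of arity $1+m+k$. In a term
\[
f(u\mid v_1,\dots,v_m\mid w_1,\dots,w_k)
\]
we call $u$ the \emph{fuse}, the $v_j$ the \emph{tests}, and the $w_i$ the \emph{links}. The term is \emph{passive} if all its tests are $c$. We write $\bar c$ for a tuple of $c$'s, and $w@i$ for the $k$-tuple with $w$ in place $i$ and $c$ elsewhere. Put
\[
\varphi(u)=f(u\mid\bar c\mid\bar c),\qquad E_j=\varphi^j(e).
\]
The terms $E_j$ are the \emph{timers}. A pair $(L,R)$ of ground terms over $\{f,c,e\}$, both headed by $f$, is \emph{admissible} if $R$ is passive, $L$ is not passive, and the fuse of $L$ is not $R$.

\begin{definition}[Synchronous rewriting]\label{def:step}
Let $(L,R)$ be admissible, and put
\[
\bar\ell=(\varphi(e),\,e,\,L),\qquad \bar r=(e,\,c,\,R).
\]
A \emph{step} $s\Rightarrow t$ is given by a body $D$ over $\{f,c\}$ with $s=D[\bar\ell]$ and $t=D[\bar r]$. It is a \emph{root step} if $D$ is a variable. We let $\dur(s,t)=\{n\mid s\Rightarrow^n t\}$, and let $\dur^\circ(s,t)$ be the set of lengths of runs from $s$ to $t$ without root steps.
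\end{definition}

Thus a step applies the rules $\varphi(e)\to e$, $e\to c$ and $L\to R$ at disjoint positions. Since $D$ does not contain $e$, the redexes must cover every occurrence of $e$.

\begin{lemma}\label{lem:basic}
Let $(L,R)$ be admissible.
\begin{enumerate}
\item[(a)] The only successor of $e$ is $c$. For $j\ge0$, the only successor of $\varphi^j(c)$ is itself.
\item[(b)] $\dur(E_j,e)=\{j\}$, and $E_j\Rightarrow^n\varphi^i(c)$ whenever $0\le i\le j$ and $n\ge j-i+1$.
\item[(c)] $\dur^\circ(f(\bar s),f(\bar t))=\bigcap_i\dur(s_i,t_i)$, where $i$ ranges over all argument positions.
\item[(d)] If $s$ and $t$ are headed by $f$, then
\[
\dur(s,t)=\dur^\circ(s,t)\cup\bigl(\dur^\circ(s,L)+1+\dur^\circ(R,t)\bigr).
\]
If $s$ is passive, then $\dur^\circ(s,L)=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $L$ is not passive, it occurs in neither $E_j$ nor $\varphi^j(c)$. This gives (a). It also shows that for $j\ge1$ the successors of $E_j$ are exactly $E_{j-1}$ and $\varphi^j(c)$, which gives (b). A non-root step from $f(\bar s)$ consists of one step in each argument, which gives (c).

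By (a) and (c), a passive term cannot reach $L$ without a root step. A root step with either of the first two rules yields a constant, from which $t$ cannot be reached. So every root step in a run from $s$ to $t$ is $L\Rightarrow R$. Since $R$ is passive, there is at most one. This proves (d).
\end{proof}

\begin{definition}\label{def:problem}
Let $s$ be a ground term over $\{f,c,e\}$ and let $e'$ be a fresh constant. The 3-SOGU problem $\mathcal U(L,R,s)$ over $\{f,c,e,e'\}$ consists of
\begin{equation}\label{eq:run}
F(\bar\ell)\unif f(F(\bar r)\mid s,c,\dots,c\mid\bar c)
\end{equation}
and the copy of~\eqref{eq:run} in which $e$ is replaced by $e'$ throughout.
\end{definition}

\begin{lemma}\label{lem:run}
Let $(L,R)$ be admissible. Then $\mathcal U(L,R,s)$ is unifiable if and only if $s\Rightarrow^*c$.
\end{lemma}
\begin{proof}
Abbreviate $f(u\mid v,c,\dots,c\mid\bar c)$ by $u\cdot v$.

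$\Longleftarrow$: Let $s=s_0\Rightarrow\dots\Rightarrow s_N=c$, with steps given by $D_0,\dots,D_{N-1}$. Put $T_N=x_1$ and $T_i=T_{i+1}\cdot D_i$. We show $T_i[\bar\ell]=T_i[\bar r]\cdot s_i$ by downward induction. For $i=N$ this says $\varphi(e)=e\cdot c$. For $i<N$,
\[
T_i[\bar\ell]=T_{i+1}[\bar\ell]\cdot s_i=(T_{i+1}[\bar r]\cdot s_{i+1})\cdot s_i=T_i[\bar r]\cdot s_i .
\]
So $T_0$ solves~\eqref{eq:run}. It contains neither $e$ nor $e'$, so it also solves the copy.

$\Longrightarrow$: Let $T$ be a solution. If $T$ contained $e'$, then after applying $\sigma_T$ to~\eqref{eq:run} the least depth of $e'$ would be greater by one on the right than on the left. By the same argument for the copy, $T$ does not contain $e$.

We now prove the following by induction on bodies $T$ over $\{f,c\}$: if $T[\bar\ell]$ is headed by $f$, with fuse $T[\bar r]$ and first test $t$, then $t\Rightarrow^*c$. The hypothesis excludes $T=c$ and $T=x_2$. It excludes $T=x_3$ because the fuse of $L$ is not $R$. If $T=x_1$, then $t=c$. Otherwise $T$ has a fuse $T'$ and a first test $D$. Then $t=D[\bar\ell]\Rightarrow D[\bar r]$. Moreover $T'[\bar\ell]=T[\bar r]$, and this term has fuse $T'[\bar r]$ and first test $D[\bar r]$. By induction $D[\bar r]\Rightarrow^*c$.

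Taking $t=s$ finishes the proof.
\end{proof}

\section{Undecidability of SOGU Unification}\label{sec:main}

We translate a grammar first into a simple recursive language, and then into terms $L$, $R$ and $s$. The term $R$ stores all definitions, one in each link. Each test of $L$ is a chain that passes through the links $1,\dots,k$ in turn. When a copy of $R$ is produced at the $i$th node of such a chain, only its $i$th link can contribute to the chain. In this way the position at which $L\to R$ is applied selects the definition that is run.

\begin{definition}[Programs]\label{def:prog}
The \emph{programs of level $k$} are $\nul$ and $\unit$. For $1\le i<k$, the \emph{programs of level $i$} are $\nul$ and the finite expressions $\gate_i(p_1,\dots,p_m;q)$, where the $p_l$ have level $1$ and $q$ has level $i+1$. A \emph{table} is a list of programs $\rho_1,\dots,\rho_{k-1}$ in which $\rho_i$ has level $i+1$.

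Given a table and an integer $\beta\ge1$, the \emph{values} of the programs are the least subsets of $\N$ satisfying $\val(\nul)=\emptyset$, $\val(\unit)=\{\beta\}$, and
\[
\val(\gate_i(p_1,\dots,p_m;q))=\val(q)\cup\Bigl(\bigl(\textstyle\bigcap_l\val(p_l)\bigr)+1+\val(\rho_i)\Bigr).
\]
\end{definition}

Each member of a value appears after finitely many iterations of these equations, starting from empty sets, and is at least $\beta$. A program $q$ of level $i+1$ has the same value as the program $\gate_i(\nul,\dots,\nul;q)$ of level $i$. We use this silently whenever a smaller level is required.

\begin{lemma}\label{lem:grammar}
From a unary conjunctive grammar one can compute $m$, $k$, a table, and a program $p_0$ of level $1$ such that, for every $\beta\geq 1$, we have $\val(p_0)\ne\emptyset$ if and only if $X_1\neq\emptyset$.
\end{lemma}
\begin{proof}
Let $m$ be the number of conjuncts in a rule, and number the rules $\nu+1,\dots,k-1$. For each rule number $j$ put $\rho_j=\unit$. For a nonterminal $B$ put $\call_B(p)=\gate_B(p,\dots,p;\nul)$. Its value is $\val(p)+1+\val(\rho_B)$.

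For a nonterminal $A$, define $q_k,q_{k-1},\dots,q_{\nu+1}$ as follows. Let $q_k=\unit$ if $A\in I$, and $q_k=\nul$ otherwise. If rule $j$ is $A\to B_1C_1\,\&\cdots\&\,B_mC_m$, let
\[
q_j=\gate_j\bigl(\call_{C_1}(\call_{B_1}(\unit)),\dots,\call_{C_m}(\call_{B_m}(\unit));\,q_{j+1}\bigr).
\]
If rule $j$ has another left side, let $q_j=\gate_j(\nul,\dots,\nul;q_{j+1})$. Put $\rho_A=q_{\nu+1}$.

Let $\gamma=2\beta+3$. Unfolding Definition~\ref{def:prog} shows that the sets $Y_A=\val(\rho_A)$ are the least sets such that $\beta\in Y_A$ for $A\in I$, and
\[
\textstyle\bigcap_l(Y_{B_l}+Y_{C_l}+\gamma)\subseteq Y_A
\]
for each rule. The map $\psi(n)=(\beta+\gamma)n-\gamma$ is injective and satisfies $\psi(1)=\beta$ and $\psi(n+n')=\psi(n)+\psi(n')+\gamma$. It therefore carries each stage of the iteration defining the $X_A$ to the same stage for the $Y_A$. Hence $Y_A=\psi(X_A)$, and we take $p_0=\call_1(\unit)$.
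\end{proof}

\begin{example}
For the grammar with equation $X_1=\{1\}\cup(X_1+X_1)$ we obtain $m=1$, $k=3$, $\rho_2=\unit$, and $\rho_1=\gate_2(\call_1(\call_1(\unit));\unit)$. Then $\val(\rho_1)=\{\beta,\,4\beta+3,\,7\beta+6,\dots\}$.
\end{example}

Fix a table and a program $p_0$ of level $1$. Let $\mathcal P$ be the finite set consisting of $\nul$, $\unit$, and all subprograms of $p_0,\rho_1,\dots,\rho_{k-1}$. Define heights by $\hgt(\nul)=0$, $\hgt(\unit)=k+1$, and
\[
\hgt(\gate_i(p_1,\dots,p_m;q))=1+\max\{\hgt(p_1),\dots,\hgt(p_m),\hgt(q)\}.
\]
Put
\[
\delta=1+2\max_{p\in\mathcal P}\hgt(p),\qquad \beta=4\delta+1,\qquad S=\varphi^\delta(c).
\]

\begin{definition}[Encoding]\label{def:enc}
Let $\tau_{k+1}=e$ and $\kappa_{k+1}=E_\delta$. For $1\le i\le k$, let
\[
\tau_i=f(S\mid\bar c\mid\tau_{i+1}@i),\qquad
\kappa_i=f(E_{\delta+2(k+1-i)}\mid\bar c\mid\kappa_{i+1}@i).
\]
The programs in $\mathcal P$ are encoded by
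\begin{align*}
\code{\nul}&=c,\\
\code{\unit}&=f(E_{\delta+2(k+1)}\mid\kappa_1,\dots,\kappa_1\mid\bar c),\\
\code{p}&=f(E_{\delta+2\hgt(p)}\mid\code{p_1},\dots,\code{p_m}\mid\code{q}@i)
\quad\text{for }p=\gate_i(p_1,\dots,p_m;q).
\end{align*}
Finally, let
\begin{align*}
L&=f(S\mid\tau_1,\dots,\tau_1\mid\bar c),\\
R&=f(E_{3\delta+1}\mid\bar c\mid\code{\rho_1},\dots,\code{\rho_{k-1}},E_{3\delta}),\\
s&=f(S\mid\code{p_0},\dots,\code{p_0}\mid\bar c).
\end{align*}
\end{definition}

The pair $(L,R)$ is admissible. A node with a timer as its fuse can be kept, by stopping the timer so that $S$ remains, or erased, by letting it run out. The next lemma says that there is enough time for either choice.

\begin{lemma}\label{lem:clear}
Let $t$ be one of the terms $\kappa_i$ or $\code p$ with $p\in\mathcal P$.
\begin{enumerate}
\item[(a)] Unless $t$ is $c$ or $\kappa_{k+1}$, its fuse reaches $S$ in $n$ steps for every $n\ge\delta$. The fuse of $R$ does so for every $n\ge3\delta$.
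\item[(b)] $t\Rightarrow^n c$ for every $n\ge3\delta$.
\item[(c)] $R\Rightarrow^*c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give $\kappa_i$ rank $k+1-i$ and $\code p$ rank $\hgt(p)$. Every rank $j$ satisfies $2j+1\le\delta$. A term of rank $j\geq1$ has fuse $E_{\delta+2j}$, and its other arguments have smaller rank. Part (a) follows from Lemma~\ref{lem:basic}(b), since $2j+1\le\delta$ and $2\delta+2\le3\delta$.

For (b), we show that a term of rank $j$ reaches $c$ in $n$ steps for all $n\ge\delta+2j+2$. This suffices because $\delta+2j+2\le2\delta+1$. The terms of rank $0$ are $c$ and $E_\delta$, for which the claim holds. Let $j\ge1$. In $\delta+2j$ steps the fuse reaches $e$ and, by induction, all other arguments reach $c$. We continue with $\varphi(e)\Rightarrow e\Rightarrow c\Rightarrow c\Rightarrow\cdots$.

By (b) and Lemma~\ref{lem:basic}(b), $R\Rightarrow^{3\delta+1}\varphi(e)$. This gives (c).
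\end{proof}

\begin{lemma}\label{lem:dur}
If $p\in\mathcal P$ has level $i$, then $\dur(\code p,\tau_i)=\val(p)$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:basic} throughout. For $p=\nul$ both sets are empty.

\emph{The program $\unit$.} We have $\dur(\kappa_{k+1},\tau_{k+1})=\{\delta\}$. For $i\le k$ the term $\kappa_i$ is passive and its fuse reaches $S$ in $\delta$ steps. So $\dur(\kappa_i,\tau_i)=\{\delta\}$ by downward induction, and likewise $\dur^\circ(\code\unit,L)=\{\delta\}$. Next, $\dur^\circ(R,\tau_k)=\{3\delta\}$: link $k$ forces this length, and Lemma~\ref{lem:clear} handles the other arguments. Finally, $\dur^\circ(\code\unit,\tau_k)=\emptyset$, since link $k$ would have to change from $c$ to $e$. Therefore
\[
\dur(\code\unit,\tau_k)=\{\delta+1+3\delta\}=\{\beta\}.
\]

\emph{Gates.} For $p=\gate_i(p_1,\dots,p_m;q)$ we have
\begin{equation}\label{eq:split}
\dur(\code p,\tau_i)=\dur^\circ(\code p,\tau_i)\cup\bigl(\dur^\circ(\code p,L)+1+\dur^\circ(R,\tau_i)\bigr)
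\end{equation}
and
\begin{equation}\label{eq:incl}
\begin{aligned}
\dur^\circ(\code p,\tau_i)&\subseteq\dur(\code q,\tau_{i+1}),\\
\dur^\circ(\code p,L)&\subseteq\textstyle\bigcap_l\dur(\code{p_l},\tau_1),\\
\dur^\circ(R,\tau_i)&\subseteq\dur(\code{\rho_i},\tau_{i+1}).
\end{aligned}
\end{equation}
In each line of~\eqref{eq:incl}, every $n>3\delta$ in the right side also belongs to the left side. Indeed, it only remains to turn the fuse into $S$ and the unmentioned arguments into $c$. Lemma~\ref{lem:clear} does this in $n$ steps, together with $E_{3\delta}\Rightarrow^nc$.

Now \eqref{eq:split} and~\eqref{eq:incl} show that $n\in\dur(\code p,\tau_i)$ implies $n\in\val(p)$, by lexicographic induction on $(n,\hgt(p))$. The first alternative in~\eqref{eq:split} keeps $n$ and lowers the height, and the second involves only shorter runs.

Conversely, let $n\in\val(p)$, and use induction on the iteration at which $n$ enters this set. Either $n\in\val(q)$, or $n=n_1+1+n_2$ with $n_1\in\bigcap_l\val(p_l)$ and $n_2\in\val(\rho_i)$, where these memberships arise at earlier iterations. By induction these numbers belong to the corresponding right sides of~\eqref{eq:incl}. They are at least $\beta>3\delta$, so they belong to the left sides. By~\eqref{eq:split}, $n\in\dur(\code p,\tau_i)$.
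\end{proof}

\begin{lemma}\label{lem:start}
$s\Rightarrow^*c$ if and only if $\val(p_0)\neq\emptyset$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:basic} and~\ref{lem:dur}, $\dur^\circ(s,L)=\val(p_0)$. If this set is nonempty, then $s\Rightarrow^*L\Rightarrow R\Rightarrow^*c$. Conversely, a run from $s$ to $c$ has a root step. Until the first one the fuse remains $S$, so that step cannot apply $\varphi(e)\to e$. It must apply $L\to R$, and hence $\dur^\circ(s,L)\neq\emptyset$.
\end{proof}

This completes the reduction.

\begin{theorem}\label{thm:main}
For every $n\ge3$, $n$-SOGU is undecidable over the empty theory. This holds over the signature $\{g,a\}$, for a single equation with four occurrences of $F$ and ground arguments.
\end{theorem}
\begin{proof}
Given a grammar, apply Lemma~\ref{lem:grammar} and Definition~\ref{def:enc}. By Lemmas~\ref{lem:run} and~\ref{lem:start}, the 3-SOGU problem $\mathcal U(L,R,s)$ is unifiable if and only if $X_1\ne\emptyset$. Lemma~\ref{lem:sig} turns it into two equations $u_1\unif v_1$ and $u_2\unif v_2$ over $\{g,a\}$, which we combine as $g(u_1,u_2)\unif g(v_1,v_2)$. The result follows from Theorem~\ref{thm:JO}.
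\end{proof}

\section{Undecidability with Three Occurrences}\label{sec:three}

We now allow a larger arity in order to save one occurrence of $F$. The unifiers in this section are complete binary trees that describe colorings of de Bruijn graphs. Our tiles are finite counterparts of those used by Bartholdi and Salo~\cite{BS20} for the seeded tiling problem on the lamplighter group. De Bruijn graphs also arise in modal unification~\cite{GM23}.

\begin{definition}[Tiles]
Let $\Gamma$ be a finite set of constants. A \emph{tile} is a quadruple $t=(\tin_0,\tin_1,\tout_0,\tout_1)\in\Gamma^4$. Let $\Theta$ be a set of tiles. A \emph{$\Theta$-coloring} is a map $\chi:\{0,1\}^{N+1}\to\Gamma$, for some $N\ge0$, such that
\[
\hat\chi(v):=(\chi(0v),\chi(1v),\chi(v0),\chi(v1))\in\Theta\qquad\text{for all }v\in\{0,1\}^N.
\]
Give $F$ one argument, with bound variable $x_t$, for each $t\in\Theta$. Put $\ell_t=g(\tout_0,\tout_1)$, $r^0_t=\tin_0$, and $r^1_t=\tin_1$. The equation $\mathcal E_\Theta$ is
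\[
F(\bar\ell)\unif g(F(\bar r^0),F(\bar r^1)).
\]
Addressing nodes by binary words, we let $T_\chi$ be the complete binary tree with $x_{\hat\chi(v)}$ at each leaf $v\in\{0,1\}^N$.
\end{definition}

\begin{lemma}\label{lem:tiles}
Over $\{g\}\cup\Gamma$, the solutions of $\mathcal E_\Theta$ are exactly the bodies $T_\chi$, where $\chi$ is a $\Theta$-coloring.
\end{lemma}
\begin{proof}
The body $T_\chi$ turns both sides into the complete tree with $\chi(w)$ at each leaf $w\in\{0,1\}^{N+1}$.

Conversely, let $T$ be a solution with $p$ variable leaves and $q$ constant leaves. Counting leaves on both sides gives $2p+q=2(p+q)$, so $q=0$. The set $W$ of leaf addresses of $T$ therefore satisfies $W\{0,1\}=\{0,1\}W$. Thus $iw\in W$ implies $wj\in W$, for all bits $i,j$. Starting from one address of length $N$ and applying this $N$ times, we get $\{0,1\}^N\subseteq W$. Hence $W=\{0,1\}^N$.

Let $\chi(w)$ be the constant at address $w$ in the common instance of the two sides. Suppose $T$ has $x_t$ at $v$. The left side shows that $\tout_j=\chi(vj)$ in $t$, and the right side shows that $\tin_i=\chi(iv)$. So $t=\hat\chi(v)$.
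\end{proof}

A \emph{shift register} has a finite set $Q$ of states and a partial map $\mu:Q\times\{0,1\}\to Q\times\{0,1\}$. It moves from $(q,iv)$ to $(q',vj)$ when $\mu(q,i)=(q',j)$. Fix a two-counter machine $M$ with undecidable halting problem, and put $u(n_1,n_2)=1\,0^{n_1+1}\,1\,0^{n_2+1}\,1$.

\begin{lemma}\label{lem:register}
There is a shift register with states $q_0$ and $\err$ such that, for all $z,n_1,n_2\in\N$, the following are equivalent:
\begin{itemize}
\item the register, started in $(q_0,0^z u(n_1,n_2))$, never enters $\err$;
\item in the run of $M$ from $(n_1,n_2)$, the sum of the counters never exceeds $n_1+n_2+z$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $(i,j,l)$ for the word $0^i10^j10^l1$. A \emph{pass of type $0$} copies symbols from the front to the back, up to and including the first $1$. A \emph{pass of type $1$} copies the leading zeros, then reads $10$ and writes $01$. It enters $\err$ if it reads $11$ instead. So a pass of type $\varepsilon$ turns $(i,j,l)$ into $(j-\varepsilon,l,i+\varepsilon)$, and fails exactly when $j<\varepsilon$.

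Three passes of types $\varepsilon_1\varepsilon_2\varepsilon_3$ turn $(z,n_1+1,n_2+1)$ into
\[
(z+\varepsilon_1-\varepsilon_3,\;n_1+1-\varepsilon_1+\varepsilon_2,\;n_2+1-\varepsilon_2+\varepsilon_3).
\]
They fail exactly when $z+\varepsilon_1<\varepsilon_3$. The types $011$ and $001$ increment the first and the second counter at the expense of $z$, and fail exactly when $z=0$. The types $100$ and $110$ decrement the counters and increase $z$. The type $000$ changes nothing, and during it the finite control can test both counters for zero. The register keeps the current instruction of $M$ in its state and performs these operations. It stops when $M$ halts.
\end{proof}

\begin{theorem}\label{thm:three}
There is an $n$ such that $n$-SOGU over $\{g,a\}$ is undecidable for a single equation with three occurrences of $F$ and ground arguments.
\end{theorem}
\begin{proof}
Take the register of Lemma~\ref{lem:register} and let $\Gamma=2^{Q\setminus\{\err\}}\times\{0,1\}$. A member of $\Gamma$ \emph{contains} a state if its first component does. Let $\Theta$ consist of the tiles with the following property: whenever $\tin_i$ contains $q$ and $\mu(q,i)=(q',j)$, the entry $\tout_j$ contains $q'$. Let $\Theta'\subseteq\Theta$ consist of the tiles with $\tin_0\ne\tout_0$, and put $n=|\Theta'|+1$.

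Given $(n_1,n_2)$, let $u=u(n_1,n_2)$. A \emph{block} is a complete binary tree $P$ with leaf addresses $\{0,1\}^{|u|}$ and leaves $x_t$, $t\in\Theta$, such that the entry $\tin_0$ of the tile at address $u$ contains $q_0$. There are finitely many blocks.

Obtain the $n$-ary equation $\mathcal E_P$ from $\mathcal E_\Theta$ by keeping only the arguments indexed by $\Theta'$ and adding one new argument, with bound variable $y$. In the three occurrences of $F$ the new argument is $P[\bar\ell]$, $P[\bar r^0]$ and $P[\bar r^1]$, respectively. Then $T$ solves $\mathcal E_P$ if and only if $T\{y\mapsto P\}$ solves $\mathcal E_\Theta$. We claim that some $\mathcal E_P$ is unifiable if and only if the counters of $M$ stay bounded from $(n_1,n_2)$.

$\Longrightarrow$: Let $T$ solve $\mathcal E_P$. By Lemma~\ref{lem:tiles}, $T\{y\mapsto P\}=T_\chi$ for a $\Theta$-coloring $\chi$. In the tile $\hat\chi(0^N)$, both $\tin_0$ and $\tout_0$ equal $\chi(0^{N+1})$. This tile is not in $\Theta'$, so the leftmost leaf of $T$ is $y$. Thus $P$ occurs in $T_\chi$ at address $0^{N-|u|}$, and $\chi(0^zu)$ contains $q_0$ for $z=N-|u|+1$. By the definition of $\Theta$, $\chi(w)$ contains $q$ for every $(q,w)$ reachable from $(q_0,0^zu)$. Hence $\err$ is not reachable, and the counters are bounded.

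$\Longleftarrow$: Choose $z\ge1$ such that the run from $(q_0,0^zu)$ avoids $\err$, and let $N=z+|u|-1$. Let the first component of $\chi(w)$ be the set of $q$ such that $(q,w)$ occurs in this run. Let the second be the parity of the number of trailing zeros of $w$. Then $\chi$ is a $\Theta$-coloring. For $v\ne0^N$ the word $v0$ has one more trailing zero than $0v$, so $\hat\chi(v)\in\Theta'$. The subtree $P$ of $T_\chi$ at $0^{z-1}$ is a block and includes the leaf $0^N$. Replacing it by $y$ gives a solution of $\mathcal E_P$.

By Lemma~\ref{lem:sig}, a decision procedure for the class in the theorem would decide each $\mathcal E_P$, and therefore boundedness. It would then decide halting: an unbounded run does not halt, and a bounded run can be simulated until it halts or repeats a configuration.
\end{proof}

Three is optimal. The connection between a twice-occurring variable and ground rewriting is due to Levy~\cite{Levy98}. We include the argument because it depends on the absence of first-order variables (compare~\cite{GJV00}).

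\begin{proposition}\label{prop:two}
SOGU is decidable for problems with at most two occurrences of $F$.
\end{proposition}
\begin{proof}
A nonempty such problem is one equation with one occurrence of $F$ on each side. Decompose common head symbols and check the ground equations that arise. If a clash occurs, there is no solution. If an equation $F(\bar u)\unif t$ with $t$ ground remains, every solution is no larger than $t$, and we search exhaustively. If $F(\bar\ell)\unif F(\bar r)$ remains, a constant body solves it. Otherwise we have $F(\bar\ell)\unif C[F(\bar r)]$, with $C$ a nontrivial ground context.

A \emph{frame} is a context whose hole is an argument of the root. Write $C=C_1\cdots C_d$ as a composition of frames. For ground frames, write $B\leadsto B'$ if they have the same root symbol and hole position, and each other argument of $B$ rewrites in zero or more steps to that of $B'$ under the rules $\ell_i\to r_i$. We claim that the equation is unifiable if and only if there are $i$, $0\le j<d$, and frames $B_1,\dots,B_d$ with
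\[
\ell_i=B_1\cdots B_d[r_i],\qquad C_{t+j}\leadsto B_t\quad(1\le t\le d),
\]
where the indices of $C$ are taken modulo $d$. This condition is decidable by~\cite{Bra69}.

Let $T$ be a solution, and let $\pi$ be the infinite repetition of the path to the hole of $C$. Following $\pi$ in $T$ as far as possible gives $T=K_1\cdots K_N[T']$, with frames $K_t$. If $T'$ were not a variable, then $\pi$ could be followed for exactly $N$ steps in $T[\bar\ell]$ but for $N+d$ steps in $C[T[\bar r]]$. So $T'=x_i$ for some $i$. Comparing frames along $\pi$ gives $\ell_i=B_1\cdots B_d[r_i]$ and
\begin{equation}\label{eq:frames}
(K_1[\bar\ell],\dots,K_N[\bar\ell],B_1,\dots,B_d)=(C_1,\dots,C_d,K_1[\bar r],\dots,K_N[\bar r]).
\end{equation}
For $t\le N$, entry $t$ of this sequence is related by $\leadsto$ to entry $t+d$. So the condition holds with $j\equiv N\pmod d$.

Conversely, take a large $N\equiv j\pmod d$. Pad the $d$ rewrite sequences with repetitions and interleave them. Each rewrite step or repetition leads from $K[\bar\ell]$ to $K[\bar r]$ for some frame $K$. This yields frames satisfying~\eqref{eq:frames}, and $K_1\cdots K_N[x_i]$ is a solution.
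\end{proof}

\section{Undecidability of ASOGU at Arity Two}\label{sec:assoc}

In this section the signature is $\{g,a,b\}$, where $g$ is associative and $b$ is a second constant. We write $g$ as concatenation. The variable $F$ is binary, so a body is a nonempty word over $\{a,b,x,y\}$. We let $h$ and $k$ be its numbers of occurrences of $x$ and $y$. The first lemma is the polynomial encoding of~\cite{CP26}, in the form we need.

\begin{lemma}\label{lem:poly}
For a finite set $\mathcal Q\subseteq\Z[h,k]$ one can compute terms $\num p$, $p\in\mathcal Q$, over $g,a,F$ with the following property. For each body $T$ without $b$ there is an integer $\alpha$ such that $\num p\sigma_T=a^{p(h,k)+\alpha}$ for all $p\in\mathcal Q$.
\end{lemma}
\begin{proof}
Say that a pair $(t^+,t^-)$ of terms over $g,a,F$ represents $p$ if $|t^+\sigma_T|-|t^-\sigma_T|=p(h,k)$ for all such $T$. The pair $(aa,a)$ represents $1$. Swapping the components negates, and concatenating pairs adds. The pairs $(F(t^+,a),F(t^-,a))$ and $(F(a,t^+),F(a,t^-))$ represent $hp$ and $kp$. So every $p$ has a representing pair $(t_p^+,t_p^-)$. Let $\num p$ be the concatenation of $t_p^+$ with all $t_q^-$ for $q\in\mathcal Q\setminus\{p\}$, and let $\alpha=\sum_{q\in\mathcal Q}|t_q^-\sigma_T|$.
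\end{proof}

Only two polynomial unknowns are available. We use one for a base and pack all Diophantine unknowns into the digits of the other, in the manner of Matiyasevich and Robinson~\cite{MR75}. Write $[X^i]G$ for the coefficient of $X^i$ in $G$.

\begin{lemma}\label{lem:coeff}
Given $d\ge1$ and $Q_1,\dots,Q_J\in\Z[X,Y]$ of degree at most $2$ in $Y$, it is undecidable whether there is a $G\in\N[X]$ of degree at most $d$ such that
\begin{equation}\label{eq:coeff}
[X^d]\,Q_j(X,G(X))=0\qquad(1\le j\le J).
\end{equation}
\end{lemma}
\begin{proof}
By naming subterms, a Diophantine equation over $\N$ becomes a system of equations of degree at most $2$, in unknowns $z_1,\dots,z_\nu$. Put $d=2^{\nu+1}$. Since $[X^i]G^l=[X^d]X^{d-i}G^l$, conditions of the form~\eqref{eq:coeff} express all integer linear relations among $1$ and the coefficients of $G$ and $G^2$ up to degree $d$. We can thus require that $G=\sum_{i=1}^\nu z_iX^{2^i}$ for some $z_i\in\N$. Then $[X^{2^i+2^j}]G^2$ is $2z_iz_j$ if $i\neq j$, and $z_i^2$ if $i=j$. Each equation of the system, multiplied by $2$, is now such a linear relation.
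\end{proof}

Fix an instance of Lemma~\ref{lem:coeff}. Let $A$ be one plus the sum of the absolute values of all coefficients of the $Q_j$, and let $D\geq 0$ bound their degrees in $X$. Define the integers
\[
K=d+J+2,\qquad C=AK^2(d+1)^2,\qquad \omega=6(D+2d)+3,
\]
and the polynomials
\[
B=h^6,\qquad m=h^{\omega+2}(h-4C),\qquad\gamma=k-h^{\omega+1}.
\]
Define rational functions by
\begin{align*}
\theta_i&=\gamma/B^i &&(1\le i\le d+1),\\
\theta_{d+1+j}&=h^2Q_j(B,\gamma)/B^{d+1}+1/B &&(1\le j\le J),\\
\theta_K&=Kh/B-\textstyle\sum_{i<K}\theta_i .
\end{align*}
Since $B^{d+1}$ divides $m$, the following belong to $\Z[h,k]$:
\[
s_0=m-h-k-mh^2/B+m\gamma,\qquad s_i=m(\theta_i+h^\omega)\quad(1\le i\le K).
\]

\begin{definition}
Apply Lemma~\ref{lem:poly} to $\{0,m,s_0,\dots,s_K,s_K-s_0\}$, and put
\begin{align*}
\Phi&=F\bigl(\num0\,b\,\num0,\;F(a,a)\bigr),\\
Z&=\num0\,b\,\num{s_1}\;\num0\,b\,\num{s_2}\cdots\num0\,b\,\num{s_K}.
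\end{align*}
Obtain $Z'$ from $Z$ by replacing the first factor $\num0$ by $\num{s_0}$ and the last factor $\num{s_K}$ by $\num{s_K-s_0}$. The 2-ASOGU problem $\mathcal V$ consists of
\[
a\,F(a,a)\unif F(a,a)\,a,\qquad F(a,a)\,\num0\unif\num m,\qquad \Phi Z\unif Z'\Phi .
\]
\end{definition}

\begin{lemma}\label{lem:assoc}
$\mathcal V$ is unifiable if and only if~\eqref{eq:coeff} has a solution $G\in\N[X]$ of degree at most $d$.
\end{lemma}
\begin{proof}
The first equation holds exactly when $T$ contains no $b$. Given this, the second holds exactly when $|T|=m$, which forces $h>4C>K$. Assume both hold, and write $T=T_0xT_1x\cdots xT_h$. Let $T_i$ contain $n_i$ letters $a$ and $k_i$ letters $y$, and put $v_i=n_i+mk_i$. Then
\[
\Phi\sigma_T=a^{v_0}(a^\alpha ba^\alpha)a^{v_1}\cdots(a^\alpha ba^\alpha)a^{v_h}.
\]
Compare the lengths of the maximal runs of $a$ in the third equation. Subtracting $\alpha$ from the two outer runs and $2\alpha$ from the inner ones, we see that it holds exactly when
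\begin{equation}\label{eq:blocks}
(v_0,\dots,v_h,s_1,\dots,s_K)=(s_0,\dots,s_{K-1},\,s_K-s_0+v_0,\,v_1,\dots,v_h).
\end{equation}
Below, $\{\theta\}$ denotes the fractional part of $\theta$.

$\Longrightarrow$: As $h>K$, equation~\eqref{eq:blocks} gives $v_i=s_i$ for $0\le i\le K$. Also $\sum_in_i<|T|=m$. Hence $n_i=m\{\theta_i\}$ for $1\le i\le K$, and $\sum_{i=1}^K\{\theta_i\}<1$. This sum is congruent modulo $1$ to $\sum_{i=1}^K\theta_i=Kh/B$, which lies in $(0,1)$. So the two sums are equal, and
\begin{equation}\label{eq:small}
\{\theta_i\}\le Kh/B\qquad(1\le i\le K).
\end{equation}

Let $g_0,\dots,g_d$ be the base-$B$ digits of the least non-negative residue of $\gamma$ modulo $B^{d+1}$, and put $G=\sum_ig_iX^i$. Since $g_i/B\le\{\theta_{i+1}\}$, we have $g_i\le Kh$. Fix $j$ and write $Q_j(X,G(X))=\sum_iq_iX^i$. Then $\sum_i|q_i|\le Ch^2$. As $\gamma\equiv G(B)\pmod{B^{d+1}}$,
\begin{equation}\label{eq:digit}
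\theta_{d+1+j}\equiv\frac{h^2q_d+1+\eta}{B}\pmod 1,\qquad\text{where }\eta=h^2\sum_{i<d}q_iB^{i-d}.
\end{equation}
Here $|\eta|\le C/h^2<1$, and the numerator has absolute value at most $Ch^4+2<B/2$. If $q_d\ge1$, the fractional part exceeds $h^2/B$. If $q_d\le-1$, it exceeds $1/2$. Both contradict~\eqref{eq:small}. So $q_d=0$, and $G$ satisfies~\eqref{eq:coeff}.

$\Longleftarrow$: Fix a solution $G$. Let $h$ be a large multiple of $K$, and put $k=h^{\omega+1}+G(B)$, so that $\gamma=G(B)$. As $h\to\infty$ we have $\{\theta_i\}=O(1/B)$ for $i<K$. For $i\le d+1$ this holds because the coefficients of $G$ are fixed. For the other indices it follows from~\eqref{eq:digit}, where now $q_d=0$ and $\eta\to0$. Thus $\sum_{i<K}\{\theta_i\}\le Kh/B<1$ for large $h$. The definition of $\theta_K$ then gives
\[
\sum_{i=1}^K\{\theta_i\}=Kh/B,\qquad\sum_{i=1}^K\lfloor\theta_i\rfloor=0 .
\]
Put
\[
n_0=m-h-k-mh^2/B,\qquad k_0=\gamma,\qquad n_i=m\{\theta_i\},\qquad k_i=\lfloor\theta_i\rfloor+h^\omega\quad(1\le i\le K).
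\]
These are integers. They are non-negative for large $h$, because $|\theta_i|=O(h^{\omega-1})$, $k=O(h^{\omega+1})$, and $m\sim h^{\omega+3}$. Moreover $n_i+mk_i=s_i$ for $0\le i\le K$. The body
\[
T=a^{n_0}y^{k_0}\bigl(x\,a^{n_1}y^{k_1}\cdots x\,a^{n_K}y^{k_K}\bigr)^{h/K}
\]
has $h$ letters $x$, $\gamma+h^{\omega+1}=k$ letters $y$, and $n_0+mh^2/B=m-h-k$ letters $a$. So $|T|=m$. Finally, $v_0=s_0$, and $(v_1,\dots,v_h)$ consists of $h/K$ copies of $(s_1,\dots,s_K)$. Hence~\eqref{eq:blocks} holds, and $T$ solves $\mathcal V$.
\end{proof}

\begin{theorem}\label{thm:assoc}
For every $n\ge2$, $n$-ASOGU is undecidable over one associative symbol and two constants.
\end{theorem}
\begin{proof}
The problem $\mathcal V$ is computable from the instance, so Lemmas~\ref{lem:coeff} and~\ref{lem:assoc} give the case $n=2$. Larger arities follow by repeating an argument.
\end{proof}

\section{Conclusion and Future Work}

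Second-order unification with one function variable is undecidable without first-order variables, without equational axioms, and without nested occurrences of the variable. This settles the syntactic case left open by Cerna and Parsert. For the number of occurrences the boundary is exact: the problem is decidable with two and undecidable with three.

For the arity a gap remains. We do not know whether 1-SOGU, 2-SOGU or 1-ASOGU is decidable, nor whether undecidability holds with arity three and three occurrences at the same time. Theorem~\ref{thm:assoc} uses a second constant, so it does not settle arity two for the one-constant, power associative setting that is also considered in~\cite{CP26}.

\end{document}
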